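\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}

\swapnumbers
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{assumption}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\DeclareMathOperator{\tr}{tr}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ER}{\mathcal{E}}
\newcommand{\FR}{\mathcal{F}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\scapro}[2]{\langle #1,#2\rangle}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[A short proof of the Rei\ss--Wahl bounds]{A short proof of the Rei\ss--Wahl bounds for the reconstruction error of PCA}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Principal component analysis, Reconstruction error, Excess risk, Basic inequality}
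\subjclass[2020]{Primary 62H25; secondary 15A42}

\begin{abstract}
We give a short proof of the local and global bounds of Rei\ss{} and Wahl for the excess risk of principal component analysis (PCA), with the original constants. If there is a spectral gap, however small, both bounds follow from the basic inequality of empirical risk minimisation and the Cauchy--Schwarz inequality, and fourth moments suffice. The case of no gap is settled by a version of the basic inequality for single population eigenvectors. Their bounds in terms of partial traces and their oracle inequality are also recovered, under weaker eigenvalue conditions.
\end{abstract}

\maketitle

\section{Introduction}

Principal component analysis (PCA) replaces high-dimensional or functional data by their projection onto the $d$ leading eigenvectors of the sample covariance $\hat\Sigma$. Its statistical cost is the excess risk, the amount by which the reconstruction error of this projection exceeds that of the best projection of rank $d$. Rei\ss{} and Wahl \cite{RW} bounded the expected excess risk for sub-Gaussian data in a Hilbert space. Their main theorem consists of a local bound of order $n^{-1}$, in which each eigenvalue $\lambda_i$ of the covariance $\Sigma$ is weighted by its own gap, and a global bound of order $n^{-1/2}$, in which no gap appears. Both remain valid for $\lambda_d=\lambda_{d+1}$. The purpose of this note is to prove that theorem by a short argument.

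Earlier bounds, due to Shawe-Taylor et al.\ \cite{SWCK} and Blanchard, Bousquet, and Zwald \cite{BBZ}, treat PCA as empirical risk minimisation (ERM). Rei\ss{} and Wahl noticed that the basic inequality of ERM is lossy for isotropic covariances, and they turned to perturbation theory. Their proof splits the spectrum into several ranges and attaches an exceptional event to each index. These events are controlled by localised deviation inequalities for $\hat\lambda_d$ and $\hat\lambda_{d+1}$. The high-probability bounds of Milbradt and Wahl \cite{MW} and Hucker and Wahl \cite{HW} rest on the same machinery. Other approaches, such as those of Jirak and Wahl \cite{JW}, El Hanchi, Erdogdu, and Maddison \cite{EEM}, and Dinh, Le, and Ho \cite{DLH}, give finer information when the leading eigenspace is sufficiently separated. They do not cover the generality of \cite{RW}, and we are not aware of an earlier simplification of its proof.

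We return to the basic inequality and write it in the eigenbasis of $\Sigma$. The excess risk is then a weighted sum of squares, bounded by a linear form in the same variables. One application of the Cauchy--Schwarz inequality gives the global bound. Another gives the local bound whenever $\lambda_d>\lambda_{d+1}$, and neither uses a concentration inequality. For $\lambda_d=\lambda_{d+1}$ the basic inequality is lossy because coordinates of weight zero still contribute to the linear form. It is, however, a consequence of inequalities that hold for each coordinate separately, so these coordinates can be left out. What remains is a computation of second moments.

Section \ref{SecMain} states the main theorem together with strengthened forms of the two other risk theorems of \cite{RW}, and it discusses the origin of the ideas used. Section \ref{SecTools} contains the tools and Section \ref{SecProofs} the proofs. Apart from textbook facts, the only result taken from the literature is the operator norm inequality of Koltchinskii and Lounici \cite{KL}, which is an input to \cite{RW} as well.

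\section{Main results}\label{SecMain}

\subsection{The reconstruction error of PCA}

The setting is that of \cite{RW}. We observe independent copies $X_1,\dots,X_n$ of a centred random variable $X$ with $\E\|X\|^2<\infty$. It takes values in a real separable Hilbert space $\mathcal H$ of dimension $p\le\infty$. Put
\[
\Sigma=\E[X\otimes X],\qquad \hat\Sigma=\frac1n\sum_{t=1}^nX_t\otimes X_t,\qquad \Delta=\Sigma-\hat\Sigma.
\]
After restricting $\mathcal H$ to the closure of the range of $\Sigma$, there is an orthonormal basis $(u_i)$ of eigenvectors of $\Sigma$ with eigenvalues $\lambda_1\ge\lambda_2\ge\dots>0$. If $p=\infty$, we set $\lambda_p=0$. Let $P_i=u_i\otimes u_i$ and
\[
P_{\le s}=\sum_{i\le s}P_i,\qquad P_{>s}=I-P_{\le s},\qquad \tr_{>s}(\Sigma)=\sum_{i>s}\lambda_i.
\]
The corresponding objects for $\hat\Sigma$ carry a hat, with ties broken in any measurable way. For operators, $\|\cdot\|_\infty$ is the operator norm, $\scapro{A}{B}=\tr(A^*B)$, and $A_{il}=\scapro{u_i}{Au_l}$.

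Fix $1\le d<p$. The population and empirical reconstruction errors of an orthogonal projection $P$ are
\[
R(P)=\E\|X-PX\|^2=\scapro{\Sigma}{I-P},\qquad R_n(P)=\scapro{\hat\Sigma}{I-P}.
\]
Among projections of rank $d$ they are minimised by $P_{\le d}$ and $\hat P_{\le d}$, respectively. The excess risk is
\[
\ER=R(\hat P_{\le d})-R(P_{\le d})=\scapro{\Sigma}{P_{\le d}-\hat P_{\le d}}.
\]
Each index has its own gap to the other side of the spectrum:
\[
g_j=\lambda_j-\lambda_{d+1}\quad(j\le d),\qquad g_k=\lambda_d-\lambda_k\quad(k>d).
\]

\begin{assumption}\label{SubGauss}
There is a constant $C_1$ such that, for all $u\in\mathcal H$ and $q\ge1$,
\[
\big(\E|\scapro{X}{u}|^q\big)^{1/q}\le C_1\sqrt q\,\big(\E\scapro{X}{u}^2\big)^{1/2}.
\]
\end{assumption}

Two further constants have the same meaning as in \cite{RW}. The first, $C_2$, is the least number with
\begin{equation}\label{EqC2}
\E\Delta_{il}^2\le C_2\big(1+\ind(i=l)\big)\lambda_i\lambda_l/n\quad\text{for all }i,l.
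\end{equation}
This involves only fourth moments of $X$, and Assumption \ref{SubGauss} gives $C_2\le16C_1^4$. The second, $C_3>1$, depends only on $C_1$ and is the constant in the Koltchinskii--Lounici inequality \eqref{EqKL}.

\subsection{Bounds for the excess risk}

The first part of our main theorem is \cite[Theorem 2.9]{RW}. The second part comes out of the proof at no extra cost.

\begin{thm}\label{ThmMain}
Let Assumption \ref{SubGauss} hold, let $d\le n/(16C_3^2)$, and put $C=8C_2+8C_3^2$. Then the local bound
\begin{equation}\label{EqLocal}
\E[\ER]\le C\sum_{i:\,g_i>0}\frac{\lambda_i\tr(\Sigma)}{ng_i}+(\lambda_d-\lambda_p)e^{-n/(32C_3^2)}
\end{equation}
holds, where the sum runs over both $i\le d$ and $i>d$, and so does the global bound
\begin{equation}\label{EqGlobal}
\E[\ER]\le\sum_{j\le d}\sqrt{\frac{C\lambda_j\tr(\Sigma)}{n}}+\sqrt{\frac{Cd\tr_{>d}(\Sigma)\tr(\Sigma)}{n}}.
\end{equation}
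Under \eqref{EqC2} alone, and for all $d$ and $n$, the global bound holds with $C=2C_2$. If in addition $\lambda_d>\lambda_{d+1}$, the local bound holds with $C=4C_2$ and without the exponential term.
\end{thm}

The next result replaces the trace by a partial trace. Call $s\in\{1,\dots,d\}$ \emph{admissible} if $g_s>0$ and
\begin{equation}\label{EqAdm}
\frac{\lambda_s}{g_s}\sum_{j\le s}\frac{\lambda_j}{g_j}\le\frac{n}{16C_3^2},
\end{equation}
and in this case put
\[
A_s=\tr_{>s}(\Sigma)+\tr(\Sigma)\exp\Big(-\frac{ng_s^2}{16C_3^2\lambda_s^2}\Big).
\]
We also call $s=0$ admissible, with $A_0=\tr(\Sigma)$. Besides $\ER$ we consider
\[
\FR=\sum_{j\le d}g_j\|\hat P_{>d}u_j\|^2,
\]
which is denoted by $\ER^{PCA}_{\le d}(\lambda_{d+1})$ in \cite{RW}.

\begin{thm}\label{ThmPartial}
Let Assumption \ref{SubGauss} hold and let $s$ be admissible. Let $0\le r\le d$, with $g_r>0$ if $r\ge1$. Then, with $C$ depending only on $C_1$,
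\begin{align}
\E[\ER]&\le C\sum_{j\le r}\frac{\lambda_jA_s}{ng_j}+C\sum_{r<j\le d}\sqrt{\frac{\lambda_jA_s}{n}},\label{EqPartialE}\\
\E[\FR]&\le C\sum_{j\le r}\frac{\lambda_jA_s}{ng_j}+2\sum_{r<j\le d}g_j.\label{EqPartialF}
\end{align}
\end{thm}

For $r\le s$, inequality \eqref{EqPartialF} is \cite[Proposition 2.10]{RW} up to the value of $C$. The choices $r=s=d$ and $r=0$ in \eqref{EqPartialE} give
\begin{equation}\label{EqTwoCases}
\E[\ER]\le\frac{CA_d}{n}\sum_{j\le d}\frac{\lambda_j}{g_j}\qquad\text{and}\qquad\E[\ER]\le C\sqrt{\frac{A_s}{n}}\sum_{j\le d}\sqrt{\lambda_j}.
\end{equation}
These imply the local and the global bound of \cite[Theorem 2.11]{RW}. That theorem assumes in addition that $g_d\ge c_1(\lambda_d-\lambda_p)$ for some $c_1\in(0,1]$. Its bounds have an extra factor $1/c_1$, and the smaller number $c_1(\lambda_s-\lambda_p)$ in place of $g_s$ in the exponent.

Finally, the oracle inequality needs no eigenvalue condition at all.

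\begin{thm}\label{ThmOracle}
Let Assumption \ref{SubGauss} hold. If $1\le s\le d$ and $s\le n/(16C_3^2)$, then
\[
\E[R(\hat P_{\le d})]\le7\tr_{>s}(\Sigma)+\tr(\Sigma)e^{-n/(16C_3^2)}.
\]
\end{thm}

Since $g_j\le\lambda_j$, every admissible $s$ satisfies $s\le n/(16C_3^2)$, and the right-hand side is then at most $7A_s$. This is \cite[Theorem 2.12]{RW}.

\subsection{Discussion}

\subsubsection*{What is simplified}
In \cite{RW}, Theorem \ref{ThmMain} is deduced from two error decompositions (Propositions 3.5 and 3.8), two localised eigenvalue deviation inequalities with their corollaries (3.10--3.14), two case distinctions (Lemmas 4.1 and 4.2), and an optimisation over cut-off indices. None of these is needed here. For \eqref{EqGlobal}, and for \eqref{EqLocal} when $\lambda_d>\lambda_{d+1}$, we use only Lemma \ref{LemBasic} and \eqref{EqC2}. The general case adds Lemmas \ref{LemCoord} and \ref{LemConc} and involves a single exceptional event. In Theorem \ref{ThmPartial}, the symmetry of $\Delta$ removes the constraint $r\le s$, and with it the separate analysis of the largest admissible $s$ in \cite[Section 4.6]{RW}.

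\subsubsection*{Origin of the ideas}
Formula \eqref{EqRep} below is \cite[Lemma 2.6]{RW}. Combining the basic inequality with a curvature bound is a known device, see Vu and Lei \cite{VL} and \cite[Proposition 2.2]{RW}. There all weights are replaced by the smallest gap, whereas we keep them. After an application of the Cauchy--Schwarz inequality, \eqref{EqCoord} becomes the residual bound of Davis and Kahan \cite{DK} for one vector, which also underlies \cite[Lemma 3.1]{RW}. The multiplicative lower bound for $\hat\lambda_d$ is standard in relative perturbation theory \cite{I}. The operator $S$ in Section \ref{SecDec}, and the idea of absorbing its contribution into the left-hand side, come from \cite[Proposition 3.5]{RW}. The proof of Theorem \ref{ThmOracle} adapts the usual comparison of empirical and population norms on a fixed subspace from least squares theory, see \cite{CDL} and \cite{HW}.

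\section{Main tools}\label{SecTools}

\subsection{The basic inequality in coordinates}

Write
\[
D=P_{\le d}-\hat P_{\le d},\qquad x_i=\|Du_i\|,\qquad a_i=\|\Delta u_i\|.
\]
For $j\le d<k$ we have $Du_j=\hat P_{>d}u_j$ and $Du_k=-\hat P_{\le d}u_k$. Hence $x_i\le1$, $D_{jj}=x_j^2$, and $D_{kk}=-x_k^2$. Since $\tr(D)=0$,
\begin{equation}\label{EqMass}
\sum_{k>d}x_k^2=\sum_{j\le d}x_j^2\le d.
\end{equation}

\begin{lemma}\label{LemBasic}
For every $\mu\in\mathbb R$,
\begin{equation}\label{EqRep}
\ER=\sum_{j\le d}(\lambda_j-\mu)x_j^2+\sum_{k>d}(\mu-\lambda_k)x_k^2.
\end{equation}
Moreover,
\begin{equation}\label{EqBasic}
\ER\le\sum_i\scapro{\Delta u_i}{Du_i}\le\sum_ia_ix_i.
\end{equation}
\end{lemma}

\begin{proof}
As $\tr(D)=0$, we have $\ER=\tr((\Sigma-\mu I)D)$, which is \eqref{EqRep}. As $\hat P_{\le d}$ minimises $R_n$, we have $\scapro{\hat\Sigma}{D}\le0$ and thus $\ER\le\scapro{\Delta}{D}$. Evaluating this trace in the basis $(u_i)$ gives \eqref{EqBasic}.
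\end{proof}

To bound individual coordinates, let $W_s=\sum_{j\le s}\lambda_j^{-1/2}P_j$ and
\[
\delta_s=\|W_s\Delta W_s\|_\infty,\qquad\eta=\|P_{>d}\Delta P_{>d}\|_\infty,\qquad m_j=\eta\wedge\lambda_j.
\]
The definition of $\delta_s$ implies the operator inequality
\begin{equation}\label{EqLower}
P_{\le s}\hat\Sigma P_{\le s}\ge(1-\delta_s)P_{\le s}\Sigma P_{\le s}.
\end{equation}

\begin{lemma}\label{LemCoord}
For $j\le d<k$,
\begin{align}
g_jx_j^2&\le|\scapro{\Delta u_j}{Du_j}|+m_jx_j,\label{EqCoordJ}\\
(1-\delta_d)g_kx_k^2&\le|\scapro{\Delta u_k}{Du_k}|+\delta_d\lambda_kx_k.\label{EqCoordK}
\end{align}
\end{lemma}

\begin{proof}
We have $\hat P_{>d}\hat\Sigma\le\hat\lambda_{d+1}\hat P_{>d}$ and $\hat P_{\le d}\hat\Sigma\ge\hat\lambda_d\hat P_{\le d}$. Testing these inequalities on $u_j$ and $u_k$, respectively, and using $\Delta u_i=\lambda_iu_i-\hat\Sigma u_i$, we get
\begin{equation}\label{EqCoord}
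(\lambda_j-\hat\lambda_{d+1})x_j^2\le\scapro{\Delta u_j}{Du_j},\qquad(\hat\lambda_d-\lambda_k)x_k^2\le\scapro{\Delta u_k}{Du_k}.
\end{equation}
The min-max principle on the range of $P_{>d}$ gives $\hat\lambda_{d+1}\le\lambda_{d+1}+\eta$. On the range of $P_{\le d}$, together with \eqref{EqLower}, it gives $\hat\lambda_d\ge(1-\delta_d)\lambda_d$. Therefore
\[
\lambda_j-\hat\lambda_{d+1}\ge g_j-\eta,\qquad\hat\lambda_d-\lambda_k\ge(1-\delta_d)g_k-\delta_d\lambda_k.
\]
Since $x_i^2\le x_i$, this proves \eqref{EqCoordK}, and also \eqref{EqCoordJ} if $\eta\le\lambda_j$. If $\eta>\lambda_j$, then \eqref{EqCoordJ} holds because $g_j\le\lambda_j=m_j$.
\end{proof}

Summing \eqref{EqCoord} over all indices and using \eqref{EqRep} with $\mu=\hat\lambda_d$ gives back \eqref{EqBasic}. The advantage of \eqref{EqCoord} is that it can be summed over any set of indices.

\subsection{Concentration inequalities}

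Summing \eqref{EqC2} over $l$ gives, for $s\ge0$,
\begin{equation}\label{EqSecond}
\E a_i^2\le\frac{2C_2\lambda_i\tr(\Sigma)}{n},\qquad\E\|P_{>s}\Delta u_i\|^2\le\frac{2C_2\lambda_i\tr_{>s}(\Sigma)}{n}.
\end{equation}

We quote \cite[Theorem 9]{KL} in the form used in \cite[Section 3.3]{RW}. There is a constant $C_3>1$, depending only on $C_1$, with the following property. Let $Y$ be centred and satisfy Assumption \ref{SubGauss}, with trace class covariance $\Gamma\ne0$ and $\gamma=\|\Gamma\|_\infty$. Let $\hat\Gamma$ be the sample covariance of $n$ independent copies of $Y$. Then, for $x>0$,
\begin{equation}\label{EqKL}
\PP\big(\|\hat\Gamma-\Gamma\|_\infty>C_3\gamma x\big)\le e^{-n(x\wedge x^2)}\quad\text{if}\quad n(x\wedge x^2)\ge\tr(\Gamma)/\gamma.
\end{equation}

\begin{lemma}\label{LemConc}
Let Assumption \ref{SubGauss} hold and let $T$ be bounded and self-adjoint with $\Gamma=T\Sigma T\ne0$. Let $\lambda\ge\gamma=\|\Gamma\|_\infty$ and $v=C_3^2\lambda\tr(\Gamma)/n$. Then
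\[
\PP(\|T\Delta T\|_\infty>y)\le\exp\Big(-\frac{ny^2}{C_3^2\gamma\lambda}\Big)\quad\text{for }\sqrt v\le y\le\lambda,
\]
and $\E[(\|T\Delta T\|_\infty\wedge\lambda)^2]\le2v$.
\end{lemma}

\begin{proof}
The variable $Y=TX$ inherits Assumption \ref{SubGauss}. For $x=y/(C_3\gamma)$,
\[
n(x\wedge x^2)\ge\frac{ny^2}{C_3^2\gamma\lambda}=\frac{y^2}{v}\cdot\frac{\tr(\Gamma)}{\gamma},
\]
and both factors on the right are at least one. Thus \eqref{EqKL} applies and gives the tail bound, which is at most $e^{-y^2/v}$. The truncated second moment is therefore at most $v+\int_v^\infty e^{-z/v}\,dz\le2v$.
\end{proof}

With $T=P_{>d}$ and $\lambda=\lambda_j$, and with $T=W_d$ and $\lambda=1$, we obtain
\begin{equation}\label{EqTrunc}
\E m_j^2\le\frac{2C_3^2\lambda_j\tr_{>d}(\Sigma)}{n},\qquad\E[(\delta_d\wedge1)^2]\le\frac{2C_3^2d}{n}.
\end{equation}
With $T=W_s$, $\lambda=1$, and $y=1/4$, we obtain
\begin{equation}\label{EqDelta}
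\PP(\delta_s>1/4)\le e^{-n/(16C_3^2)}\quad\text{if }s\le n/(16C_3^2).
\end{equation}

\subsection{An error decomposition}\label{SecDec}

This subsection is used only for Theorem \ref{ThmPartial}. Note that $\FR=\sum_{j\le d}g_jx_j^2\le\ER$, by \eqref{EqRep} with $\mu=\lambda_{d+1}$. For $0\le s\le d$, with $g_s>0$ if $s\ge1$, put
\[
S=\sum_{j\le s}g_j^{-1/2}P_j,\qquad\rho=\|S\Delta S\|_\infty,\qquad b_j=\|P_{>s}\Delta u_j\|.
\]
For $s=0$ this means $\rho=0$ and $b_j=a_j$.

\begin{proposition}\label{PropDec}
For $0\le r\le d$,
\begin{align}
(1-\rho)\FR&\le\sum_{j\le r}(2b_j+m_j)x_j+\sum_{r<j\le d}g_j,\label{EqDecF}\\
(1-\rho)\ER&\le\sum_{j\le d}(3b_j+2m_j)x_j.\label{EqDecE}
\end{align}
\end{proposition}

\begin{proof}
We first show that
\begin{equation}\label{EqBlock}
\sum_{j\le r}\Big|\sum_l\Delta_{jl}D_{lj}\Big|=\sum_{j\le r}|\scapro{\Delta u_j}{Du_j}|\le\rho\FR+2\sum_{j\le r}b_jx_j.
\end{equation}
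The terms with $l>s$ contribute at most $\sum_{j\le r}b_jx_j$. Terms with $l\le s<j$ occur only if $s<r$. Summing them over $j$ first and using the symmetry of $\Delta$ and $D$, we bound their contribution by $\sum_{l\le s}b_lx_l\le\sum_{l\le r}b_lx_l$. The terms with $j,l\le s$ contribute at most $\sum_{j\le s}|(BZ)_{jj}|$, where
\[
B=\big(\Delta_{jl}/\sqrt{g_jg_l}\big)_{j,l\le s},\qquad Z=\big(\sqrt{g_jg_l}\,\scapro{u_j}{\hat P_{>d}u_l}\big)_{j,l\le s}.
\]
This sum equals $\tr(JBZ)$ for a diagonal matrix $J$ of signs. Since $\|JB\|_\infty=\rho$ and $Z$ is positive semi-definite, it is at most $\rho\tr(Z)\le\rho\FR$. This proves \eqref{EqBlock}.

Inequality \eqref{EqDecF} follows by summing \eqref{EqCoordJ} over $j\le r$, inserting \eqref{EqBlock}, and using $x_j\le1$ for $j>r$.

For \eqref{EqDecE}, suppose first that $\eta\le\lambda_d$, so that $m_j=\eta$ for all $j\le d$. We have $P_{>d}DP_{>d}=-P_{>d}\hat P_{\le d}P_{>d}$, which is negative semi-definite with trace $-\sum_{j\le d}x_j^2$ by \eqref{EqMass}. Hence
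\[
\sum_{k>d}\scapro{\Delta u_k}{Du_k}=\sum_{j\le d}\sum_{k>d}\Delta_{jk}D_{jk}+\scapro{P_{>d}\Delta P_{>d}}{P_{>d}DP_{>d}}\le\sum_{j\le d}(b_j+m_j)x_j.
\]
Inserting this and \eqref{EqBlock} with $r=d$ into \eqref{EqBasic} gives \eqref{EqDecE}, because $\FR\le\ER$. If instead $\eta>\lambda_d$, then $m_j\ge\lambda_{d+1}$, and \eqref{EqRep} with $\mu=0$ gives
\[
\ER\le\sum_{j\le d}\lambda_jx_j^2\le\FR+\sum_{j\le d}m_jx_j.
\]
Now \eqref{EqDecE} follows from \eqref{EqDecF} with $r=d$.
\end{proof}

\section{Proofs}\label{SecProofs}

\subsection{Proof of Theorem \ref{ThmMain}}

\subsubsection*{The global bound}
By \eqref{EqBasic}, $x_j\le1$, \eqref{EqMass}, and the Cauchy--Schwarz inequality,
\[
\ER\le\sum_{j\le d}a_j+\Big(d\sum_{k>d}a_k^2\Big)^{1/2}.
\]
Jensen's inequality and \eqref{EqSecond} give \eqref{EqGlobal} with $C=2C_2$.

\subsubsection*{The local bound for $\lambda_d>\lambda_{d+1}$}
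For $\mu=(\lambda_d+\lambda_{d+1})/2$, the weight of $x_i^2$ in \eqref{EqRep} is at least $g_i/2$. Thus \eqref{EqBasic} gives
\[
\ER^2\le\Big(\sum_i\frac{a_i^2}{g_i}\Big)\Big(\sum_ig_ix_i^2\Big)\le2\ER\sum_i\frac{a_i^2}{g_i}.
\]
Dividing by $\ER$ and using \eqref{EqSecond}, we get \eqref{EqLocal} with $C=4C_2$ and no exponential term. So far only \eqref{EqC2} has been used.

\subsubsection*{The local bound in general}
Let $\Omega=\{\delta_d\le1/4\}$. By \eqref{EqRep} with $\mu\in[\lambda_{d+1},\lambda_d]$ and by \eqref{EqMass},
\begin{equation}\label{EqSplit}
\ER\le\sum_{j\le d}g_jx_j^2+\ind_\Omega\sum_{k>d}g_kx_k^2+d(\lambda_d-\lambda_p)\ind_{\Omega^c}.
\end{equation}
Lemma \ref{LemCoord} gives $g_jx_j\le a_j+m_j$ and, on $\Omega$, $\frac34g_kx_k\le a_k+\delta_d\lambda_k$. We square these inequalities and use \eqref{EqSecond}, \eqref{EqTrunc}, and $d\lambda_k\le\tr(\Sigma)$:
\begin{equation}\label{EqEach}
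\begin{split}
g_j^2\,\E[x_j^2]&\le4(C_2+C_3^2)\frac{\lambda_j\tr(\Sigma)}{n},\\
g_k^2\,\E[x_k^2\ind_\Omega]&\le\frac{64}{9}(C_2+C_3^2)\frac{\lambda_k\tr(\Sigma)}{n}.
\end{split}
\end{equation}
Both constants are at most $8C_2+8C_3^2$. Finally, $z=n/(16C_3^2)$ satisfies $d\le z$, so \eqref{EqDelta} gives $d\,\PP(\Omega^c)\le ze^{-z}\le e^{-z/2}$. Taking expectations in \eqref{EqSplit}, where the terms with $g_i=0$ vanish, proves \eqref{EqLocal}.\qed

\begin{remark}
The bounds \eqref{EqEach} also contain \cite[Proposition 2.7]{RW}, with its constants. That proposition treats the two sums in \eqref{EqRep} separately and has cut-off indices $r\le d<l$. To obtain it, use \eqref{EqEach} for $j\le r$ and $k\ge l$, and treat $\Omega^c$ as above. For the other indices use $x_i\le1$ and the fact that the sums in \eqref{EqMass} are at most $d\wedge(p-d)$.
\end{remark}

\subsection{Proof of Theorem \ref{ThmPartial}}

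With the notation of Section \ref{SecDec}, put
\[
y_j=3b_j+3a_j\ind(\rho>3/8)+2m_j.
\]
Apply Proposition \ref{PropDec} with the given $s$ if $\rho\le3/8$, and with $s=0$ otherwise. In either case
\[
\tfrac58\ER\le\sum_{j\le d}y_jx_j,\qquad\tfrac58\FR\le\sum_{j\le r}y_jx_j+\sum_{r<j\le d}g_j.
\]
For $j\le r$ we use $y_jx_j\le2y_j^2/g_j+g_jx_j^2/8$, and for $j>r$ we use $x_j\le1$. Since $\FR\le\ER$, this yields
\[
\ER\le4\sum_{j\le r}\frac{y_j^2}{g_j}+2\sum_{r<j\le d}y_j,\qquad\FR\le4\sum_{j\le r}\frac{y_j^2}{g_j}+2\sum_{r<j\le d}g_j.
\]
It remains to show that $\E y_j^2\le C\lambda_jA_s/n$. The terms $b_j$ and $m_j$ are covered by \eqref{EqSecond} and \eqref{EqTrunc}, and the middle term vanishes for $s=0$.

For $s\ge1$, the operator $S\Sigma S$ has norm $\lambda_s/g_s\ge1$ and trace $\sum_{j\le s}\lambda_j/g_j$. In Lemma \ref{LemConc} with $T=S$ and $\lambda=\lambda_s/g_s$, condition \eqref{EqAdm} says that $v\le1/16$. Hence
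\[
\PP(\rho>3/8)\le\exp\Big(-\frac{ng_s^2}{8C_3^2\lambda_s^2}\Big).
\]
Each $\Delta_{jl}$ is an average of $n$ independent copies of a centred variable $\xi$, and $\E\xi^4\le C\lambda_j^2\lambda_l^2$ by Assumption \ref{SubGauss}. Thus $\E\Delta_{jl}^4\le3\E\xi^4/n^2$, and Minkowski's inequality gives
\[
(\E a_j^4)^{1/2}\le\sum_l(\E\Delta_{jl}^4)^{1/2}\le C\lambda_j\tr(\Sigma)/n.
\]
By the Cauchy--Schwarz inequality, $\E[a_j^2\ind(\rho>3/8)]\le C\lambda_jA_s/n$, as required.\qed

\subsection{Proof of Theorem \ref{ThmOracle}}

On $\{\delta_s\le1/4\}$, inequality \eqref{EqLower} gives
\[
R(\hat P_{\le d})\le\tr_{>s}(\Sigma)+\scapro{P_{\le s}\Sigma P_{\le s}}{\hat P_{>d}}\le\tr_{>s}(\Sigma)+\tfrac43\scapro{P_{\le s}\hat\Sigma P_{\le s}}{\hat P_{>d}}.
\]
The last scalar product equals
\[
\frac1n\sum_{t=1}^n\|\hat P_{>d}(X_t-P_{>s}X_t)\|^2\le2R_n(\hat P_{\le d})+2R_n(P_{\le s})\le4R_n(P_{\le s}),
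\]
because $R_n(\hat P_{\le d})\le R_n(P_{\le d})\le R_n(P_{\le s})$. Moreover, $\E R_n(P_{\le s})=\tr_{>s}(\Sigma)$ and $1+16/3\le7$. On $\{\delta_s>1/4\}$ we use $R(\hat P_{\le d})\le\tr(\Sigma)$ and \eqref{EqDelta}.\qed

\end{document}
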